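\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\title{\large\bfseries SIMPLIFYING TRIANGULATIONS OF \boldmath$S^3$ BY CRUSHING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mijatovi\'c's bound on the number of Pachner moves needed to simplify a triangulation of the 3-sphere. The proof crushes one normal or octagonal sphere at a time. It also lowers the bound for $t$ tetrahedra from $2^{O(t^2)}$ to $10^6t^22^{10t}$.
\end{abstract}

\section{\normalsize\scshape INTRODUCTION}

Any two triangulations of a closed PL manifold are joined by a chain of local modifications~\cite{pachner}. We recall these in dimension three. A \emph{triangulation} is a finite set of tetrahedra with faces identified in pairs; it need not be combinatorial. A triangulated ball $B$ \emph{occurs} in a triangulation $T$ if $T$ is obtained from $B$ and further tetrahedra by identifying free faces. In particular, $\partial B$ may be glued to itself.

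\begin{defin}
Let $B$ be a union of $r$ facets of a 4-simplex, where $1\le r\le4$, and suppose that $B$ occurs in $T$. A \emph{Pachner move} replaces $B$ by the union of the other $5-r$ facets.
\end{defin}

\begin{thm}[Pachner]
Any two triangulations of a closed 3-manifold are related, up to isomorphism, by finitely many Pachner moves.
\end{thm}

The \emph{canonical triangulation} $O$ of $S^3$ is the double of a tetrahedron. We prove the following.

\begin{thm}\label{main}
Every triangulation of $S^3$ with $t$ tetrahedra can be changed into $O$ by fewer than $10^6\,t^2\,2^{10t}$ Pachner moves.
\end{thm}

This contains the main theorem of Mijatovi\'c~\cite{mij}, which gives the bound $a\,t^22^{bt^2}$ with $a\le6\cdot10^6$ and $b<5\cdot10^4$. King~\cite{king1,king2} proved a bound of the same order for edge contractions and expansions. Mijatovi\'c's estimate is still the one used in recent work~\cite{lack}, and we know of no earlier bound with a linear exponent. Like any computable bound, ours lets one recognize $S^3$ by an exhaustive search.

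Both earlier proofs construct a maximal system of disjoint normal spheres. They sweep out its complementary regions by isotopies of almost normal spheres, and then follow these isotopies combinatorially. We need neither the system nor the isotopies. Apart from classical facts, we quote one result, the existence theorem of Rubinstein and Thompson (theorem~\ref{RT}). It involves no moves and no estimates, and the earlier proofs rest on it as well.

Several of our tools are borrowed. Crushing is due to Casson and to Jaco and Rubinstein~\cite{JR}, and Burton~\cite{burton} broke it into the flattening of bigons and pillows. Cutting along quadrilateral and octagonal spheres alike, in order to lower a complexity, comes from Matveev's treatment of sphere recognition~\cite{matveev}. The moves on coloured triangulations come from crystallization theory: they are the dipole moves of Ferri and Gagliardi~\cite{FG}, the $\rho$-pair switches of Lins~\cite{lins}, and the blobs and flips of Lins and Mulazzani~\cite{LM}. Our contribution is to carry out crushing by these moves, and to count them in a way that is unaffected when the triangulation falls apart (lemmas~\ref{cost}, \ref{cut} and~\ref{flatten}). Everything we need about these tools is proved below.

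\section{\normalsize\scshape NORMAL SURFACES}\label{sec:normal}

We use three kinds of disc in a tetrahedron $abcd$. A \emph{normal triangle} cuts off a vertex. A \emph{quadrilateral} separates two vertices, say $a,b$, from $c,d$, and meets each of $ac,ad,bc,bd$ once. The corresponding \emph{octagon} meets these four edges once, and meets $ab$ and $cd$ twice each. Every side of these discs is a normal arc, that is, it cuts off a corner of a face. A closed embedded surface is \emph{2-normal} if it meets every tetrahedron in disjoint discs of these kinds. A connected 2-normal surface consisting of triangles is a vertex link.

\begin{thm}[Rubinstein~\cite{rub}, Thompson~\cite{thompson}]\label{RT}
Every one-vertex triangulation of $S^3$ contains a 2-normal sphere other than the vertex link.
\end{thm}

The usual formulation is that, if the vertex link is the only normal sphere, then there is an almost normal sphere with an octagon; see also \cite[Proposition 5.12]{JR}. The determinant estimate of Hass, Lagarias and Pippenger~\cite{HLP} now supplies a small sphere.

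\begin{lem}\label{small}
A one-vertex triangulation of $S^3$ with $t$ tetrahedra contains a 2-normal sphere that has a quadrilateral or an octagon, and has at most $2^{5t}$ discs of each type.
\end{lem}

\begin{proof}
Let $S_0$ be a sphere given by theorem~\ref{RT}. Different non-triangular disc types in a tetrahedron intersect, so $S_0$ uses at most $5t$ types. It omits some triangle type, since otherwise it would have the vertex link as a component.

Take one variable for each type used by $S_0$. The matching equations say that identified faces carry equally many arcs of each type. Consider the cone of their non-negative solutions. Its integer points represent 2-normal surfaces, and the Euler characteristic $\chi$ is linear on it. Since $\chi(S_0)>0$, it has an extremal ray on which $\chi>0$.

If this ray has $r$ non-zero coordinates, then the equations restricted to those coordinates have rank $r-1$. By Cramer's rule, the ray contains an integer point whose non-zero coordinates are, up to sign, minors of order $r-1$. Each equation reads $x_1+x_2=x_3+x_4$, possibly with terms absent or cancelling, so each row has Euclidean length at most 2. Hadamard's inequality bounds the minors by $2^{r-1}\le2^{5t}$.

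The resulting surface has a component with $\chi>0$. This is a sphere, because $\mathbb{RP}^2$ does not embed in $S^3$. It omits a triangle type, so it is not the vertex link.
\end{proof}

\section{\normalsize\scshape OUTLINE OF THE PROOF}

Given a one-vertex triangulation, we cut it along the sphere of lemma~\ref{small} and shrink both copies of the sphere to points. This destroys at least one tetrahedron. We then flatten the degenerate cells and contract edges. What remains is a disjoint union of one-vertex 3-spheres with fewer tetrahedra in total, so we can repeat the process.

To count moves we work with barycentric subdivisions. There, cutting and flattening both come down to one operation, the \emph{switch}, which opens two triangles and reglues them the other way. Section~\ref{sec:moves} defines a cost for which each switch we use counts at most one, and relates this cost to Pachner moves. Section~\ref{sec:crush} shows that the cost of a round is linear in $t$ and the size of the sphere. Each new sphere is found in a smaller triangulation, so the costs of the rounds are bounded by a geometric series, which is summed in section~\ref{sec:end}.

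\section{\normalsize\scshape PACHNER MOVES AND COLOURED TRIANGULATIONS}\label{sec:moves}

We write $|T|$ for the number of tetrahedra of $T$, $T'$ for its barycentric subdivision, and $*$ for the join. A triangulated $d$-ball with embedded simplices is \emph{shellable} if its $d$-simplices can be ordered so that each one after the first meets the union of its predecessors in a union of between one and $d$ of its facets. To \emph{star} a ball is to replace it by the cone on its boundary. The next lemma is standard (compare~\cite{lick,mij}). We prove it because our triangulations need not be combinatorial.

\begin{lem}\label{star}
\leavevmode
\begin{enumerate}
\item[(a)] A shellable ball $B$ occurring in a triangulation can be starred by $|B|$ Pachner moves.
\item[(b)] A triangulated disc with embedded triangles is shellable, and hence so is the cone on it.
\item[(c)] A triangulation $T$ of $S^3$ can be changed into $T'$ by $17|T|$ Pachner moves.
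\end{enumerate}
\end{lem}

\begin{proof}
(a) One move stars the first tetrahedron. Suppose that the union $U$ of the first few has been replaced by $v*\partial U$, and that the next tetrahedron $\Delta$ meets $U$ in $F$. Then $\Delta\cup(v*F)$ is a union of facets of the 4-simplex $v*\Delta$. The corresponding move produces $v*\partial(U\cup\Delta)$.

(b) Call an interior edge with both ends on the boundary a chord. Some triangle has a boundary edge and at most one chord: if there are chords, look in the subdisc cut off by an outermost one. Unless it is the whole disc, this triangle meets the boundary in precisely one or two of its edges. Removing it leaves a disc. Shell that disc by induction, and put the triangle last.

(c) Let $t=|T|$. Star the $t$ tetrahedra, and then the $2t$ pairs of tetrahedra meeting along an original triangle. This takes $5t$ moves and yields $12t$ tetrahedra, each having exactly one original edge. Those around an original edge form the join of an edge and a circle, which is shellable in cyclic order. Starring these balls takes $12t$ moves and gives $T'$.
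\end{proof}

\begin{defin}
A \emph{coloured triangulation} is an oriented triangulation of a disjoint union of 3-spheres, with vertices coloured $0,1,2,3$ so that every tetrahedron has all four colours.
\end{defin}

All its simplices are embedded. For a tetrahedron $x$, let $s_ix$ be its neighbour across the face opposite its $i$-vertex. We say that $x$ and $s_ix$ are joined by an \emph{$i$-bond}. Thus bonds are the edges of the dual graph, and they correspond to triangles. An \emph{$ij$-cycle} is a cycle of bonds coloured alternately $i$ and $j$. Two tetrahedra have the same $i$-vertex exactly when they are joined by a path without $i$-bonds. They lie on the same $ij$-cycle exactly when they share the edge carrying the other two colours.

Give each tetrahedron a sign, according to whether the order of its colours agrees with the orientation. Every bond joins opposite signs. Let $xy$ and $uv$ be distinct $i$-bonds, with $x$ and $u$ positive. To \emph{switch} them is to replace them by $xv$ and $uy$. If they lie on one $ij$-cycle, this divides that cycle in two. Geometrically, we cut along two triangles and reglue the four resulting faces the other way. We use three cases, each of which yields a coloured triangulation.

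\begin{itemize}
\item \emph{Sum.} The triangles lie in different components $G_1$ and $G_2$. Cutting gives two balls, and the switch glues them into a 3-sphere $G_1\#G_2$. In particular, a sum with $O$ inserts into a bond a \emph{blob}, that is, two tetrahedra joined by three bonds.

\item \emph{Split.} The triangles share all three edges, and so form a 2-sphere. By Alexander's theorem, cutting gives two balls. The switch folds each of them shut. This is the inverse of a sum.

\item \emph{Flip.} The triangles form a disc: either they share one edge and have different third vertices, or they share exactly two edges. Cutting gives a ball bounded by four triangles $p*e$, $p*f$, $q*e$, $q*f$, where the edges $e$ and $f$ have the same ends. This ball can be folded shut by identifying $e$ with $f$, or by identifying $p$ with $q$. The switch passes from one folding to the other.
\end{itemize}

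Call a switch \emph{legal} if it is a split or a flip. Bonds on a common $ij$-cycle correspond to triangles with a common edge, which gives the following test.
\begin{itemize}
\item[(L)] The switch of two $i$-bonds on a common $ij$-cycle is legal if their triangles have different $j$-vertices, or if the bonds also lie on a common $ik$-cycle with $k\ne j$.
\end{itemize}

A \emph{step} is a flip, the insertion of a blob, or the inverse of such an insertion.

\begin{lem}\label{step}
A step on a coloured triangulation with $n$ tetrahedra can be made by at most $3n$ Pachner moves.
\end{lem}

\begin{proof}
A blob is inserted at the face $\tau$ of a tetrahedron $w*\tau$ by two moves. Star the tetrahedron from a new vertex $v$, and then remove the edge $vw$ by a $3$--$2$ move.

For a flip, let $B$ be the cut-open ball described above. Close it up with two tetrahedra $pq*e$ and $pq*f$, glued to each other along $pq*\partial e$. Call the resulting uncoloured triangulation $W$. We connect both foldings of $B$ to $W$.

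The link of $p$ in $B$ is a disc $D$ bounded by $e\cup f$. In the folding that identifies $p$ with $q$, star the ball $p*D$. If the new vertex is named $p$ and the old one $q$, the result is $W$.

The link of $e$ in $B$ is an arc $A$ from $p$ to $q$. The ball
\[
(e*A)\cup(pq*e)\cup(pq*f)
\]
occurs in $W$ and is shellable in the order written. Its boundary is isomorphic to that of $e*A$, with $f$ in place of $e$. Replacing it by $e*A$ gives the folding that identifies $e$ with $f$. This replacement is a starring followed by an inverse starring.

No tetrahedron of $B$ contains both $p$ and $q$, or both $e$ and $f$. So $p*D$ and $e*A$ have fewer than $n$ tetrahedra each. By lemma~\ref{star} we have used $|p*D|+2|e*A|+2\le3n$ moves.
\end{proof}

A split disconnects the triangulation, so it cannot be made by Pachner moves. The following definition lets us leave the two summands attached and simplify them one after the other.

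\begin{defin}
The \emph{cost} $c(G)$ of a connected coloured triangulation $G$ is the least $m\le\infty$ with the following property: for every connected coloured triangulation $H$, every sum $H\#G$ can be changed into $H$ by at most $m$ steps. The cost of a disjoint union is the sum of the costs of its components.
\end{defin}

Removing a blob shows that $c(O)\le1$.

\begin{lem}\label{cost}
If $\widetilde G$ is obtained from $G$ by a legal switch or by inserting a blob, then $c(G)\le c(\widetilde G)+1$.
\end{lem}

\begin{proof}
We may assume that $G$ is connected. A sum $H\#G$ is $G$ with a ball inserted into one triangle $\tau$. The insertion doubles $\tau$, but it neither separates nor identifies any edges or vertices of $G$. So the given operation can be performed in $H\#G$, using either copy of $\tau$ if $\tau$ is involved. A flip remains a flip, and a split remains a split. The outcome is $\widetilde G$ with the same ball inserted into one triangle.

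For a flip or a blob, we have reached a sum $H\#\widetilde G$ in one step, as required. For a split with $\widetilde G=G_1\sqcup G_2$, the outcome is, say, $(H\#G_1)\sqcup G_2$. This means that $H\#G$ was already a sum $(H\#G_1)\#G_2$. It can be changed into $H\#G_1$ by at most $c(G_2)$ steps, and then into $H$ by at most $c(G_1)$ more.
\end{proof}

The last lemma of this section will do all the flattening. It is a form of the gluing operation of crystallization theory~\cite{FG,lins}; compare also the contraction of cells in~\cite{DL}. Call an $i$-bond $xy$ \emph{good} if $x$ and $y$ have different $i$-vertices, or lie on a common $gh$-cycle with $g,h\ne i$. The latter holds whenever $x$ and $y$ are joined by a second bond.

\begin{lem}\label{zip}
Let $\{i,j,k,l\}=\{0,1,2,3\}$, and let $R$ be the set of tetrahedra of a coloured triangulation $G$ that contain a given $l$-vertex. Suppose that $s_i$ commutes with $s_j$ and $s_k$ on $R$, and that some $i$-bond in $R$ is good. Delete $R$, and rejoin the loose $l$-bonds by following the $il$-cycles through $R$. The result $\widetilde G$ is a coloured triangulation, and $c(G)\le c(\widetilde G)+2|R|$.
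\end{lem}

\begin{proof}
Let $xy$ be a good $i$-bond, and let $h$ be a colour that does not join $x$ to $y$. Switching the $h$-bonds at $x$ and $y$ joins $x$ to $y$, and $s_hx$ to $s_hy$. These two bonds lie on a common $hi$-cycle. By (L), the switch is legal if $x$ and $y$ have different $i$-vertices, or lie on a common $gh$-cycle with $g\ne i$. So if $x$ and $y$ are not yet joined by a second bond, goodness lets us create one. Once they are, the switches in the remaining colours are legal too. Thus at most three legal switches turn $\{x,y\}$ into a component $O$, which we discard. We call this \emph{cancelling} $xy$. By lemma~\ref{cost}, it lowers the cost by at most 4.

The set $R$ is an orbit of $s_i,s_j,s_k$. By commutativity, we can therefore list its $i$-bonds, starting with a good one, so that each later one joins $s_hx$ to $s_hy$ for some earlier bond $xy$ and some $h\in\{j,k\}$. Cancel them in this order. A cancellation never removes a bond between two surviving tetrahedra. So, once $xy$ has been cancelled, the later pair is joined by a second bond, and is good when its turn comes. After $|R|/2$ cancellations we have $\widetilde G$.
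\end{proof}

\section{\normalsize\scshape THE CRUSHED TRIANGULATION}\label{sec:crush}

A \emph{polyhedron} is a 3-ball whose boundary is divided into faces by a connected graph with at least one edge. Loops, multiple edges and vertices of degree one or two are allowed. A \emph{decomposition} $X$ is a finite set of polyhedra, with faces identified in pairs so as to give a disjoint union of 3-spheres. We call $X$ \emph{lean} if no face has more than three sides, and every polyhedron other than a tetrahedron has at most two triangular faces.

Colouring each barycentre by the dimension of its cell makes $X'$ a coloured triangulation. Its tetrahedra are called \emph{flags}. There is one flag for each half of each side of each face of each polyhedron. The map $s_0$ passes to the other half of the side, and $s_1$ to the other side at the same corner. The map $s_2$ passes to the adjacent face of the polyhedron, and $s_3$ to the paired face.

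Let $S$ be a 2-normal sphere in a triangulation $T$ of $S^3$. Cut each tetrahedron along the discs of $S$, and shrink each of the two copies of every disc to a point. Each face of the tetrahedron falls into one central triangle and some bigons. The pieces are therefore polyhedra, and they inherit a pairing of faces from $T$. Denote the result by $T_S$. Let $S'$ be the barycentric subdivision of the cell structure that the discs give to $S$.

\begin{lem}\label{cut}
Suppose that $S$ has a quadrilateral or an octagon, and that $S'$ has $N$ triangles. Then $T_S$ is a lean decomposition, fewer than $|T|$ of its polyhedra are tetrahedra, and
\[
|T_S'|=24|T|+2N,\qquad c(T')\le c(T_S')+\tfrac52N.
\]
\end{lem}

\begin{proof}
If a tetrahedron of $T$ contains only triangular discs, then one of its pieces is a tetrahedron and the others have no triangular face. A quadrilateral or octagon separating $a,b$ from $c,d$ separates the central triangles of $abc$ and $abd$ from those of $acd$ and $bcd$. In its presence, no piece has more than two triangular faces. This proves the assertions about the polyhedra. We shall obtain $T_S'$ from $T'$ by $N$ blob insertions and $3N/2$ legal switches. This shows that $T_S$ is a union of 3-spheres, and lemma~\ref{cost} then gives the inequality.

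\emph{The switches.} A triangle $z$ of $S'$ corresponds to an end of a normal arc in a face of a tetrahedron. This end lies on a side of the face, and it gives two flags $z^+,z^-$ of $T_S$, one on each side of $S$. The remaining flags of $T_S$ lie at the original vertices, and are the flags of $T$. All flags take their signs from the orientation of $T$.

Label the edge of $S'$ between triangles $z$ and $w$ by
\begin{itemize}
\item $j=1$ if it separates the two halves of a normal arc,
\item $j=2$ if it separates the two sides at a corner of a disc,
\item $j=3$ if it lies in a triangle of $T$.
\end{itemize}
Then $T_S'$ has $j$-bonds $z^+w^+$ and $z^-w^-$.

The 0-bonds of $T'$ correspond to the sides of the faces of the tetrahedra of $T$. Into each 0-bond insert one blob $\{z^+,z^-\}$ for every $z$ on that side, in their order along the side. We now have the flags and the 0-bonds of $T_S'$. To reach $T_S'$, it remains to treat each of the $3N/2$ edges of $S'$ by switching the $j$-bonds $z^+z^-$ and $w^+w^-$.

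\emph{Their legality.} Initially these two bonds lie on a common $0j$-cycle. For $j=1$, the cycle runs round a face, and the bonds to be switched are paired by disjoint normal arcs. For $j=2,3$, it runs along an edge and back, and the paired bonds lie at the same point of the edge. In every case, no two pairs alternate round the cycle. Switching one pair thus divides the cycle without separating any other pair, and switches of other colours do not affect it. So each pair is still on a common $0j$-cycle when its turn comes.

First treat the edges of $S'$ crossed by a spanning tree of its dual graph. A path without 0-bonds can pass from one pair $\{z^+,z^-\}$ to another only across an edge already treated. As a tree has no cycles, the two bonds about to be switched have different 0-vertices. The switch is legal by (L).

Since $S$ is a sphere, the remaining edges form a spanning tree of the 1-skeleton of $S'$. Treat them by repeatedly removing a leaf. When we come to the edge between $z$ and $w$, all the other edges at one of its ends have been treated. The edges at that end are labelled alternately $j$ and $k$, for some $k\ne0$. Going round that end, we find paths of $j$- and $k$-bonds from $z^+$ to $w^+$ and from $z^-$ to $w^-$. So the two bonds lie on a common $jk$-cycle, and (L) applies again.
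\end{proof}

\begin{lem}\label{flatten}
Let $X$ be a lean decomposition in which $u$ of the polyhedra are tetrahedra. Then there is a disjoint union $Y$ of one-vertex triangulations of $S^3$, possibly empty, such that
\[
|Y|\le u\qquad\text{and}\qquad c(X')\le c(Y')+2|X'|.
\]
\end{lem}

\begin{proof}
Perform the following operations, in any order, for as long as possible. Each is an application of lemma~\ref{zip}, where $R$ is the set of flags at the barycentre of an $l$-cell and $i=l-1$.

\smallskip
\emph{1. Contract an edge $e$ that has distinct ends in $X$, or is a loop in the graph of some polyhedron.} Here $i=0$, and $s_0$ always commutes with $s_2$ and $s_3$. If the ends are distinct, then $x$ and $s_0x$ have different 0-vertices for every $x\in R$. If $x$ is a flag on a loop of a polyhedron, then $x$ and $s_0x$ lie on the 12-cycle round the vertex of that loop. Either way we have a good bond.

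The new $s_1$ skips the sides that map to $e$. So each copy of $e$ in a polyhedron shrinks to a point, and shrinking a loop pinches the polyhedron into two. Faces and polyhedra left without edges disappear.

\smallskip
\emph{2. Flatten a bigon.} Here $i=1$, and $s_1$ commutes with $s_0$ and $s_3$ on the flags of a bigon. If its sides are different edges of $X$, then $x$ and $s_1x$ have different 1-vertices. Otherwise its boundary reads $ee^{-1}$, because $ee$ would give a projective plane in $S^3$. Then $x$ and $s_1x$ contain the same half of $e$, and so lie on a common 23-cycle. Again we have a good bond.

The new $s_2$ skips across the two paired copies of the bigon, so each of them becomes an edge. A polyhedron left without faces disappears.

\smallskip
\emph{3. Flatten a pillow}, that is, a polyhedron whose graph is a cycle of length three. Here $i=2$, and $s_2$ commutes with $s_0$ and $s_1$ on the flags of a pillow. If its faces are different in $X$, then $x$ and $s_2x$ have different 2-vertices. Otherwise they are glued to each other. The gluing has no twist, because a twist would give the lens space $L(3,1)$. Then $s_3x=s_2x$. Once more we have a good bond.

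The pillow disappears, and the faces that were glued to it are glued to each other.

\smallskip
These operations never lengthen a face or merge polyhedra. A tetrahedron either stays intact or has at least two of its faces shortened. So the decomposition stays lean, and no new tetrahedra appear. Each operation deletes flags, so the process ends with some decomposition $Y$. Lemma~\ref{zip} gives $c(X')\le c(Y')+2|X'|$.

The polyhedra of $Y$ have no loops and no bigons, so all their faces are triangles. A polyhedron other than a tetrahedron would have exactly two faces, since its total number of sides is even. Having no loops, it would be a pillow. Hence $Y$ is a triangulation. None of its edges has distinct ends, so each component has one vertex.
\end{proof}

\section{\normalsize\scshape CONCLUSION OF THE PROOF}\label{sec:end}

Let $C(t)$ be the supremum of $c(Y')$ over all disjoint unions $Y$ of one-vertex triangulations of $S^3$ with $|Y|\le t$. Then $C(0)=0$.

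Given a non-empty such $Y$, take the sphere $S$ of lemma~\ref{small} in one of its components. In each tetrahedron, $S$ uses at most four triangle types and one further type. A triangle contributes 6 triangles to $S'$, and any other disc at most 16. Thus $N\le40\,t\,2^{5t}$. Applying lemma~\ref{cut} and then lemma~\ref{flatten} to this component lowers the total number of tetrahedra, so
\[
C(t)\le C(t-1)+\tfrac{13}{2}\cdot40\,t\,2^{5t}+48t\le C(t-1)+262\,t\,2^{5t}.
\]
Summing, we get $C(t)\le\frac{32}{31}\cdot262\,t\,2^{5t}\le271\,t\,2^{5t}$.

Now let $T$ be any triangulation of $S^3$ with $t$ tetrahedra, and put $m=300\,t\,2^{5t}$. Since $T$ is itself a lean decomposition, lemma~\ref{flatten} gives
\[
c(T')\le C(t)+48t\le m-1.
\]
Inserting a blob changes $T'$ into a sum $O\#T'$. By the definition of cost, $T'$ can therefore be changed into $O$ by at most $m$ steps. A step alters the number of tetrahedra by at most two, so every triangulation on the way has at most $2m+2$ tetrahedra. By lemmas~\ref{star}(c) and~\ref{step}, the number of Pachner moves from $T$ to $O$ is at most
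\[
17t+3m(2m+2)<7m^2<10^6\,t^2\,2^{10t}.
\]
This proves theorem~\ref{main}. \hfill$\Box$

\end{document}
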